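\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\SX}{\mathscr{X}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Stability of plasma sheaths]{A short proof of the stability of plasma sheaths for the full Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Plasma sheath, Bohm criterion, asymptotic stability, convergence rate, weighted energy method.}


\begin{abstract}
Duan, Yin and Zhu proved that small sheath solutions of the full Euler-Poisson system on a half line are asymptotically stable under the Bohm criterion, with exponential or algebraic rates. We derive all of their stability results from a single weighted $H^1$ estimate for the difference of two solutions. When the logarithm of the pressure is used as an unknown, the energy flux becomes a sum of squares plus explicit terms, and positivity of the dissipation reduces to one scalar inequality for the weight. In the degenerate case the argument also allows larger perturbations and a wider range of weights.
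\end{abstract}

\maketitle

\section{Introduction}

A plasma in contact with a wall develops a thin charged layer, the sheath, provided the ions approach the wall fast enough. We consider this layer for the full Euler-Poisson system on $\R_+=\{x>0\}$,
\begin{equation}\label{EP}
\left\{\begin{aligned}
&n_t+(nu)_x=0,\\
&mn(u_t+uu_x)+(RTn)_x=n\phi_x,\\
&T_t+uT_x+(\gamma-1)Tu_x=0,\\
&\phi_{xx}=n-e^{-\phi}.
\end{aligned}\right.
\end{equation}
Here $n$, $u$ and $T$ are the density, velocity and temperature of the ions, $-\phi$ is the electric potential, and $m,R>0$ and $\gamma>1$ are constants. Solutions are understood to have $\inf_x n>0$ and $\inf_x T>0$. We prescribe
\begin{equation}\label{data}
(n,u,T)|_{t=0}=(n_0,u_0,T_0),\quad \phi(t,0)=\phi_b,\quad \lim_{x\to\infty}(n,u,T,\phi)=(1,u_\infty,T_\infty,0),
\end{equation}
with $T_\infty>0$. The Bohm criterion is assumed either in the nondegenerate form
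\begin{equation}\label{ND}
u_\infty<-\sqrt{(\gamma RT_\infty+1)/m},\qquad |\phi_b|\ll1,
\end{equation}
or in the degenerate form
\begin{equation}\label{DG}
u_\infty=-\sqrt{(\gamma RT_\infty+1)/m},\qquad 0<\phi_b\ll1.
\end{equation}

The sheath is the monotone stationary solution $(\tilde n,\tilde u,\tilde T,\tilde\phi)(x)$ with the boundary and far-field values in \eqref{data}. Its stability will depend on the function $\mu$ below, which measures the local excess over the Bohm speed. We put
\[
\mu(x)=m\tilde u^2-\gamma R\tilde T-1,\qquad \Gamma=\sqrt{\frac{(\gamma^2+\gamma)RT_\infty+2}{12}}.
\]
The following description is essentially known \cite{Suzuki,NOS,DYZ}. Its short proof is included in the Appendix.

\begin{proposition}\label{sheath}
Under \eqref{ND} or \eqref{DG} there is a unique sheath. It has the form
\[
\tilde n=N(\tilde\phi),\qquad \tilde u=u_\infty/\tilde n,\qquad \tilde T=T_\infty\tilde n^{\gamma-1},
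\]
where $N$ is smooth near $0$, independent of $\phi_b$, and $N(0)=1$. Let $0\le i\le3$.
\begin{itemize}
\item[(i)] Under \eqref{ND}, $|\partial_x^i\tilde\phi|\le C|\phi_b|e^{-cx}$.
\item[(ii)] Under \eqref{DG}, with $X=x+\Gamma^{-1}\phi_b^{-1/2}$, one has $|\partial_x^i\tilde\phi|\le CX^{-2-i}$ and
\begin{equation}\label{mu}
\mu=12X^{-2}(1+O(\phi_b)),\qquad \mu'=-24X^{-3}(1+O(\phi_b)).
\end{equation}
\end{itemize}
\end{proposition}

We write the perturbation as
\[
\Phi=(\varphi,\psi,\zeta)=(\log n-\log\tilde n,\ u-\tilde u,\ T-\tilde T),\qquad \sigma=\phi-\tilde\phi,\qquad \Phi_0=\Phi|_{t=0},
\]
and use the norms and spaces
\[
\|f\|_{\alpha,\beta,j}=\|(1+\beta x)^{\alpha/2}f\|_{H^j},\qquad
\SX_2^j=\bigcap_{l=0}^2C^l([0,t_*];H^{j+2-l}(\R_+)),\qquad \SX_2=\SX_2^0.
\]
A solution \emph{has weight $W$} if $W^{1/2}(\Phi,\sigma)\in(\SX_2)^3\times\SX_2^2$ on each compact interval $[0,t_*]$ of its existence. In both theorems, uniqueness holds among all solutions with weight $1$.

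\begin{theorem}[Nondegenerate case]\label{thm1}
Assume \eqref{ND}.

(i) There are $\delta,c,C>0$ with the following property. If $\beta>0$ and
\[
\beta+\big(|\phi_b|+\|e^{\beta x/2}\Phi_0\|_{H^2}\big)/\beta\le\delta,
\]
then \eqref{EP}, \eqref{data} has a unique global solution. It has weight $e^{\beta x}$, and
\[
\|e^{\beta x/2}\Phi(t)\|_{H^2}^2+\|e^{\beta x/2}\sigma(t)\|_{H^4}^2\le Ce^{-c\beta t}\|e^{\beta x/2}\Phi_0\|_{H^2}^2.
\]

(ii) Let $\lambda\ge2$ and $0<\varepsilon\le\lambda$. There are $\delta,C>0$ with the following property. If $\beta>0$ and
\[
\beta+\big(|\phi_b|+\|\Phi_0\|_{\lambda,\beta,2}\big)/\beta\le\delta,
\]
then \eqref{EP}, \eqref{data} has a unique global solution. It has weight $(1+\beta x)^\lambda$, and
\[
\|\Phi(t)\|_{\varepsilon,\beta,2}^2+\|\sigma(t)\|_{\varepsilon,\beta,4}^2\le C(1+\beta t)^{-(\lambda-\varepsilon)}\|\Phi_0\|_{\lambda,\beta,2}^2.
\]
\end{theorem}

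\begin{theorem}[Degenerate case]\label{thm2}
Assume \eqref{DG}, and let $\lambda_*=5.5693\cdots$ be the only real zero of
\[
p(\alpha)=12(\alpha+2)-\alpha(\alpha-1)(\alpha-2).
\]
Let $4\le\lambda<\lambda_*$, $0<\varepsilon\le\lambda$ and $0<\theta\le1$. There are $\delta,C>0$ with the following property. If
\[
\phi_b\le\delta,\qquad \beta/(\Gamma\phi_b^{1/2})\in[\theta,1],\qquad \|\Phi_0\|_{\lambda,\beta,2}\le\delta\beta^2,
\]
then \eqref{EP}, \eqref{data} has a unique global solution. It has weight $(1+\beta x)^\lambda$, and
\[
\|\Phi(t)\|_{\varepsilon,\beta,2}^2+\|\sigma(t)\|_{\varepsilon,\beta,4}^2\le C(1+\beta^3t)^{-(\lambda-\varepsilon)/3}\|\Phi_0\|_{\lambda,\beta,2}^2.
\]
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of Duan, Yin and Zhu \cite{DYZ}. In the exponential case their right-hand side carries a weight $e^{\lambda x/2}$ with $\lambda\ge\beta$, which dominates ours. In the degenerate case they require $\|\Phi_0\|_{\lambda,\beta,2}\le\delta\beta^3$ and $\lambda<\lambda_0$, where $\lambda_0<\lambda_*$ depends on $\gamma$; both requirements are stronger than ours. Their rate is $(1+\beta t)^{-(\lambda-\varepsilon)/3}$ with a constant independent of $t$. Since $1+\beta^3t\ge\beta^2(1+\beta t)$, we obtain this rate with the constant $C\beta^{-2(\lambda-\varepsilon)/3}$. Remark \ref{hardy} extends Theorem \ref{thm2} to $\lambda<8$.

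We now describe the earlier work and the points at which our proof departs from it. For isothermal ions, Suzuki \cite{Suzuki} proved stability in weighted spaces under a condition slightly stronger than the Bohm criterion. Nishibata, Ohnawa and Suzuki \cite{NOS} reached the criterion itself, including the degenerate case, where the number $\lambda_*$ appears. The temperature equation was added in \cite{DYZ}, and that analysis was carried over to higher dimensions in \cite{YYZ} and to a fluid-boundary interaction in \cite{YZZ}. We keep three ideas from \cite{NOS,DYZ}: spatial weights turn outflow into dissipation, the zeroth and first order energies are added so that the electric terms combine, and second derivatives are reached through the time derivative. In \cite{DYZ} these ideas lead to four energy identities, a determinant computation for a quadratic form in three variables with $x$-dependent coefficients, separate arguments for the two cases, and an induction in the manner of \cite{KM} for the rates.

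Three changes shorten the proof. First, we replace the temperature by the logarithm of the pressure, a classical choice in gas dynamics. The leading part of the flux is then a sum of squares, and the only sign left to check is that of
\[
w'\mu-w\mu'-w''',
\]
where $w$ is the weight. This is the only step of the energy estimate in which the cases are treated separately. Second, we prove the estimate for the difference of two solutions. Comparing a solution with the sheath controls the perturbation. Comparing it with its own time translate controls the time derivative, so no second order energy identity is needed. Time translates of solutions were also compared by Suzuki and Takayama \cite{ST}, in their construction of stationary solutions. Third, the rates follow from H\"older's inequality and an ordinary differential inequality, as in Nash's classical argument for the heat equation. No result of \cite{Suzuki,NOS,DYZ} is used. Apart from textbook facts, we quote only Kato's local existence theorem \cite{Kato}.

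Section 2 contains the energy estimate, and Section 3 deduces the two theorems. The Appendix treats the stationary solution, the Poisson equation and local existence.

\medskip
\noindent{\it Notations.} The positive constants $c,C$ and those implied by $O(\cdot)$ may depend on $m$, $R$, $\gamma$, $u_\infty$, $T_\infty$, $\lambda$, $\varepsilon$ and $\theta$, but never on $\delta$, $\beta$, $\phi_b$ or time. We write $f\approx g$ if $cg\le f\le Cg$. Integrals are taken over $\R_+$ with respect to $x$, and a prime on a function of $x$ alone denotes its derivative.

\section{Energy estimates in both cases}

Replacing $(t,u,m)$ by $(|u_\infty|t,u/|u_\infty|,mu_\infty^2)$, we assume from now on that $u_\infty=-1$. With $K=\gamma RT_\infty$, the Bohm criterion reads $m\ge K+1$. Set
\[
v=\log n,\qquad q=\frac1\gamma\log\frac{nT}{T_\infty},\qquad k=\gamma RT=Ke^{\gamma q-v}.
\]
For $Z=(v,q,u)$ and $\be_3=(0,0,1)$, system \eqref{EP} becomes
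\begin{equation}\label{Z}
Z_t+A(Z)Z_x=\frac{\phi_x}{m}\be_3,\qquad \phi_{xx}=e^v-e^{-\phi},\qquad
A(Z)=\begin{pmatrix}u&0&1\\0&u&1\\0&k/m&u\end{pmatrix}.
\end{equation}
The sheath is $\tilde Z=(\log\tilde n,\log\tilde n,-1/\tilde n)$, with limit $Z_\infty=(0,0,-1)$. On it $k=\tilde k:=K\tilde n^{\gamma-1}$ and $m/\tilde n^2=\tilde k+1+\mu$. We put $U=Z-\tilde Z=(\varphi,\chi,\psi)$.

Define a positive symmetric matrix $S(Z)$ by $S\xi\cdot\xi=(\xi_2-\xi_1)^2+k\xi_2^2+m\xi_3^2$. Then $S\be_3=m\be_3$ and $SA\xi\cdot\eta=uS\xi\cdot\eta+k(\xi_2\eta_3+\xi_3\eta_2)$. Hence $SA$ is symmetric, and
\begin{equation}\label{Q}
\CQ(\xi):=-(SA)(Z_\infty)\xi\cdot\xi=(\xi_2-\xi_1)^2+K(\xi_2-\xi_3)^2+(m-K)\xi_3^2\ge c|\xi|^2.
\end{equation}

The three situations in Theorems \ref{thm1} and \ref{thm2} are encoded in two functions $b(x)$ and $d(x)$, and a rate $g(t)$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c|c}
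\text{Case}&\text{Assumptions}&b&d&g\\ \hline
1&\eqref{ND},\ \lambda=\varepsilon=1&\beta&1&e^{-c\beta t}\\
2&\eqref{ND},\ \lambda\ge2&\beta/(1+\beta x)&1&(1+\beta t)^{-(\lambda-\varepsilon)}\\
3&\eqref{DG},\ 4\le\lambda<\lambda_*,\ \beta=\Gamma\phi_b^{1/2}&\beta/(1+\beta x)&b&(1+\beta^3t)^{-(\lambda-\varepsilon)/3}
\end{array}
\]
In Cases 2 and 3 we fix $\varepsilon\in(0,\lambda]$. Let
\[
w_\alpha(x)=\exp\Big(\alpha\int_0^xb(s)\,ds\Big),\qquad \|f\|_{\alpha,j}=\|w_\alpha^{1/2}f\|_{H^j},\qquad \kappa=b(0)d(0).
\]
Thus $w_\alpha$ is $e^{\alpha\beta x}$ or $(1+\beta x)^\alpha$, and $\kappa$ is $\beta$ or $\beta^2$. We assume throughout that
\begin{equation}\label{par}
\beta+|\phi_b|/\beta\le\delta
\end{equation}
for a small $\delta$. Then $b\le\delta$ and $b\le d\le1$. Since $b=1/X$ in Case 3, Proposition \ref{sheath} gives in all cases
\begin{equation}\label{prof}
|\tilde Z-Z_\infty|\le C\delta b,\qquad |\tilde Z'|+|\tilde Z''|+|\tilde\phi'|+|\tilde\phi''|\le C\delta bd.
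\end{equation}
We call a solution of \eqref{Z} on $[0,t_*]$, with $\phi(t,0)=\phi_b$, \emph{small} if
\[
w_\lambda^{1/2}(U,\sigma)\in(\SX_2)^3\times\SX_2^2,\qquad \sup_{0\le t\le t_*}\|U(t)\|_{\lambda,2}\le\delta\kappa.
\]
The lower bounds on $\lambda$ ensure that $\kappa w_\lambda^{-1/2}\le bd$. By the Sobolev inequality and the elliptic estimate in Lemma \ref{ell}, a small solution therefore satisfies
\begin{equation}\label{small}
|U|+|U_x|+|\sigma|+|\sigma_x|\le C\delta bd,\qquad \|U_{xx}/(bd)\|_{L^2}\le C\delta.
\end{equation}

\begin{proposition}\label{apriori}
If $\delta$ is small enough and \eqref{par} holds, then every small solution satisfies
\begin{equation}\label{ap}
\|U(t)\|_{\lambda,2}\le C\|U(0)\|_{\lambda,2},\qquad
\|U(t)\|_{\varepsilon,2}^2+\|\sigma(t)\|_{\varepsilon,4}^2\le Cg(t)\|U(0)\|_{\lambda,2}^2.
\end{equation}
\end{proposition}

The proof is given after two lemmas. The first is the scalar inequality announced in the introduction, and the second is the energy estimate.

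\begin{lemma}\label{scalar}
Let $w=w_\alpha$ with $\alpha\in\{\varepsilon,\lambda\}$. For small $\delta$,
\[
w'\mu-w\mu'-w'''\ge cd^2w'.
\]
\end{lemma}

\begin{proof}
Recall that $w'=\alpha bw$. In Cases 1 and 2, \eqref{prof} shows that the left side is $(m-K-1+O(\delta))w'$, and $m-K-1>0$. In Case 3, \eqref{mu} shows that it is $(p(\alpha)+O(\delta))b^3w$, and $p>0$ on $(0,\lambda_*)$.
\end{proof}

\begin{lemma}\label{main}
Let $(Z,\phi)$ and $(\hat Z,\hat\phi)$ be small solutions, and let $V=Z-\hat Z$. If $\delta$ is small enough, there is a density $\CE\approx|V|^2+|V_x|^2$ such that
\begin{equation}\label{contr}
\frac{d}{dt}\int w_\alpha\CE+c\int bd^2w_\alpha\CE\le0\qquad\text{for }\alpha\in\{\varepsilon,\lambda\}.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $(\varphi,\chi,\psi)$ are the components of $V$ and $\sigma=\phi-\hat\phi$. This agrees with the earlier notation when the second solution is the sheath. We write $\hat U=\hat Z-\tilde Z$. Subtracting the equations gives $\sigma(t,0)=0$ and
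\begin{equation}\label{diff}
V_t+A(Z)V_x+\big(A(Z)-A(\hat Z)\big)\hat Z_x=\frac{\sigma_x}{m}\be_3.
\end{equation}
Put $y=\tilde n\psi$ and
\[
\CP=\CQ(V_x)+\tilde k(\chi-y)^2+(\sigma+y)^2+(\sigma+\varphi)^2,\qquad h=(\CP+d^2y^2)^{1/2}.
\]
All errors will be measured by $h$, through the bound
\begin{equation}\label{h}
|V_x|+|\chi-y|+|\varphi-y|+|\sigma+y|+|\sigma+\varphi|+d|V|+d|\sigma|\le Ch.
\end{equation}
Since $b\le d$, we also have $b|V|+b|\sigma|\le Ch$. We use these bounds, \eqref{prof} and \eqref{small} without further mention.

\medskip
\noindent\emph{Step 1. Zeroth order.} We freeze the coefficients of \eqref{diff} at the sheath:
\[
V_t+A(\tilde Z)V_x+\big(DA(\tilde Z)V\big)\tilde Z'-\frac{\sigma_x}{m}\be_3=r,
\]
where $DA$ is the differential of $A$ and
\begin{align*}
r&=-\big(A(Z)-A(\tilde Z)\big)V_x-\big(A(Z)-A(\hat Z)-DA(\tilde Z)V\big)\tilde Z'-\big(A(Z)-A(\hat Z)\big)\hat U_x\\
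&=-\big(DA(Z_\infty)V\big)\hat U_x+O(\delta bdh).
\end{align*}
Since $\tilde k'=(\gamma-1)\tilde k\tilde n'/\tilde n$, the three components can be written as
\begin{align*}
\tilde n\varphi_t+(y-\varphi)_x&=\tilde nr_1,\\
\tilde n\chi_t+(y-\chi)_x&=\tilde nr_2,\\
m\psi_t+\big(\tilde k\chi-(\tilde k+1+\mu)y-\sigma\big)_x+\frac{\tilde k\tilde n'}{\tilde n}(\chi-\varphi)&=mr_3.
\end{align*}
Multiply them by $2\varphi$, $2\tilde k\chi$ and $2y$ and add. With
\[
\CE_0=\tilde n(\varphi^2+\tilde k\chi^2+m\psi^2),\qquad
\CH_0=\tilde k(\chi-y)^2+(\sigma+y)^2+\mu y^2+\varphi^2-\sigma^2,
\]
we obtain the identity
\begin{multline}\label{id0}
(\CE_0)_t-(\CH_0)_x-\mu'y^2+2(\varphi+\sigma)y_x\\
=\tilde k'(y^2-\chi^2)+\frac{2\tilde k\tilde n'}{\tilde n}y(\varphi-\chi)+2\tilde n(\varphi,\tilde k\chi,m\psi)\cdot r.
\end{multline}
The first two terms on the right are $O(\delta bd|V|h)=O(\delta bh^2)$. The last is $B(V)\cdot\hat U_x+O(\delta bh^2)$, where the components of $B$ are quadratic forms with constant coefficients. Moreover,
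\[
B(V)\cdot\hat U_x=\big(B(V)\cdot\hat U\big)_x+O(\delta bh^2),\qquad B(V)\cdot\hat U=O(\delta bd|V|^2)=O(\delta h^2).
\]
Therefore
\begin{equation}\label{e0}
(\CE_0)_t-\big(\CH_0+O(\delta h^2)\big)_x-\mu'y^2+2(\varphi+\sigma)y_x=O(\delta bh^2).
\end{equation}

\medskip
\noindent\emph{Step 2. First order.} The quantities $Z_x$, $\hat Z_x$ and, by \eqref{Z}, $Z_t$ are $O(\delta bd)$. Differentiating \eqref{diff} thus gives
\[
V_{xt}+A(Z)V_{xx}-\frac{\sigma_{xx}}{m}\be_3=O\big(\delta bh+|\hat U_{xx}||V|\big).
\]
Take the inner product with $2S(Z)V_x$ and set $\CE_1=S(Z)V_x\cdot V_x$. By \eqref{Q},
\begin{equation}\label{e1}
(\CE_1)_t-\big(\CQ(V_x)+O(\delta h^2)\big)_x-2\sigma_{xx}\psi_x=O\big(\delta bh^2+|\hat U_{xx}||V||V_x|\big).
\end{equation}

\medskip
\noindent\emph{Step 3. The Poisson equation.} By the mean value theorem and $e^{-\tilde\phi}=\tilde n-\tilde\phi''$,
\[
\sigma_{xx}=\big(\tilde n+O(\delta bd)\big)\varphi+\big(\tilde n+O(\delta bd)\big)\sigma=\varphi+\sigma+O(\delta bh).
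\]
Also $y_x=\tilde n\psi_x+\tilde n'\psi=\psi_x+O(\delta bh)$. Consequently
\begin{gather*}
(\varphi+\sigma)y_x-\sigma_{xx}\psi_x=O(\delta bh^2),\\
\varphi^2-\sigma^2=(\sigma+\varphi)^2-2\sigma(\sigma+\varphi)=(\sigma+\varphi)^2-2\sigma\sigma_{xx}+O(\delta h^2).
\end{gather*}
For $\CE=\CE_0+\CE_1$, the sum of \eqref{e0} and \eqref{e1} now reads
\begin{equation}\label{sum}
\begin{gathered}
\CE_t-\CH_x-\mu'y^2=O\big(\delta bh^2+|\hat U_{xx}||V||V_x|\big),\\
\CH=\CP+\mu y^2-2\sigma\sigma_{xx}+O(\delta h^2).
\end{gathered}
\end{equation}

\medskip
\noindent\emph{Step 4. Integration.} Multiply \eqref{sum} by $w=w_\alpha$ and integrate. At $x=0$ we have $\sigma=0$, hence $y^2\le\CP$ and $h^2\le2\CP$ there. Since $\mu\ge-C\delta$, the boundary term $\CH(t,0)$ is nonnegative and may be dropped.

Two integrations by parts with $\sigma(t,0)=0$ give
\[
-2\int w'\sigma\sigma_{xx}=2\int w'\sigma_x^2-\int w'''\sigma^2.
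\]
In the last integral we replace $\sigma^2$ by $y^2$. The error is controlled by $|w'''|\le Cb^2w'$ and
\begin{equation}\label{swap}
b^2|\sigma^2-y^2|\le b|\sigma+y|\cdot b(|\sigma|+|y|)\le C\delta h^2.
\end{equation}
Finally, the logarithmic derivative of $(wb)^{1/2}d$ is bounded, so
\[
\|(wb)^{1/2}dV\|_{L^\infty}^2\le C\|(wb)^{1/2}dV\|_{H^1}^2\le C\int w'h^2.
\]
It follows that
\[
\int w|\hat U_{xx}||V||V_x|\le\Big\|\frac{\hat U_{xx}}{bd}\Big\|_{L^2}\|(wb)^{1/2}dV\|_{L^\infty}\|(wb)^{1/2}V_x\|_{L^2}\le C\delta\int w'h^2.
\]
We have proved
\begin{equation}\label{final}
\frac{d}{dt}\int w\CE+\int w'(\CP+2\sigma_x^2)+\int(w'\mu-w\mu'-w''')y^2\le C\delta\int w'h^2.
\end{equation}
By Lemma \ref{scalar}, the last two integrals on the left add up to at least $c\int w'h^2$, which absorbs the right side for small $\delta$. Since $h^2\ge cd^2\CE$, this gives \eqref{contr}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
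We first show that, in the setting of Lemma \ref{main},
\begin{equation}\label{Vdecay}
\|V(t)\|_{\lambda,1}\le C\|V(0)\|_{\lambda,1},\qquad \|V(t)\|_{\varepsilon,1}^2\le Cg(t)\|V(0)\|_{\lambda,1}^2.
\end{equation}
Let $E_\alpha=\int w_\alpha\CE\approx\|V\|_{\alpha,1}^2$. By \eqref{contr}, $E_\lambda$ is nonincreasing, which is the first bound. In Case 1 the second follows because $bd^2=\beta$. In Cases 2 and 3 we may assume $\varepsilon<\lambda$ and $E_\lambda(0)>0$. Here $bd^2=\beta^\nu w_{-\nu}$, with $\nu=1$ and $\nu=3$ respectively. With $s=\nu/(\lambda-\varepsilon)$, H\"older's inequality gives
\[
E_\varepsilon^{1+s}\le E_{\varepsilon-\nu}E_\lambda^s\le E_{\varepsilon-\nu}E_\lambda(0)^s.
\]
Thus $J=E_\varepsilon/E_\lambda(0)$ satisfies $\frac{d}{dt}J+c\beta^\nu J^{1+s}\le0$ and $J(0)\le1$. Hence $J\le(1+cs\beta^\nu t)^{-1/s}\le Cg(t)$, and \eqref{Vdecay} follows.

Choosing the sheath as the second solution gives \eqref{Vdecay} for $V=U$. Choosing instead the pair $Z(\cdot+\tau)$ and $Z$, dividing $V$ by $\tau$ and letting $\tau\to0$, we get \eqref{Vdecay} for $V=U_t$. The limit exists because $w_\lambda^{1/2}U\in C^1([0,t_*];H^1)$.

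It remains to convert time derivatives into space derivatives. We have
\begin{equation}\label{Ueq}
U_t+A(Z)U_x=\frac{\sigma_x}{m}\be_3-\big(A(Z)-A(\tilde Z)\big)\tilde Z'.
\end{equation}
By Lemma \ref{ell}, the $\|\cdot\|_{\alpha,1}$ norm of the right side is at most $C\|U\|_{\alpha,1}$. Since $\det A(Z_\infty)=K/m-1\ne0$, both $A(Z)$ and its inverse are bounded in $W^{1,\infty}$. Hence
\[
\|U\|_{\alpha,2}\approx\|U\|_{\alpha,1}+\|U_t\|_{\alpha,1}\qquad\text{for }\alpha\in\{\varepsilon,\lambda\}.
\]
Together with $\|\sigma\|_{\varepsilon,4}\le C\|U\|_{\varepsilon,2}$ from Lemma \ref{ell}, this proves \eqref{ap}.
\end{proof}

\begin{remark}\label{hardy}
Theorem \ref{thm2} remains true for $4\le\lambda<8$. The improvement comes from a Hardy inequality, a device used for degenerate viscous waves in \cite{KK}. The bound $\lambda<\lambda_*$ enters only when the sign of the dissipation in \eqref{final} is checked. In Case 3 with $\alpha\ge2$, expand $\int w'(f_x+\frac{\alpha-2}{2}bf)^2\ge0$ and use $(w'b)'=(\alpha-2)b^2w'$. The boundary term has a favourable sign, and we get
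\[
\int w'f_x^2\ge\frac{(\alpha-2)^2}{4}\int w'b^2f^2.
\]
Apply this in \eqref{final} to $2\sigma_x^2$ and to a fraction $1-\eta$ of the term $(m-K)\psi_x^2=\psi_x^2$ in $\CP$. Then replace $\sigma^2$ and $\psi^2$ by $y^2$, using \eqref{swap} and $\tilde n=1+O(\delta)$. This changes $p(\alpha)$ into
\[
p(\alpha)+\frac{3-\eta}{4}\alpha(\alpha-2)^2=\frac14(8-\alpha)(\alpha+2)(\alpha+6)-\frac\eta4\alpha(\alpha-2)^2,
\]
which is positive for $\alpha<8$ and small $\eta>0$.
\end{remark}

\section{Global existence and convergence rates}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
The perturbations $\Phi$ and $U$ are related by
\[
\gamma\chi=\varphi+\log(1+\zeta/\tilde T),\qquad \zeta=\tilde T(e^{\gamma\chi-\varphi}-1).
\]
When either is small in $H^2$, their weighted $H^2$ norms are therefore equivalent, and they belong to the same weighted spaces $\SX_2$.

Parts (i) and (ii) of Theorem \ref{thm1} are Cases 1 and 2. For Theorem \ref{thm2}, let $\beta_*=\Gamma\phi_b^{1/2}$. If $\theta\beta_*\le\beta\le\beta_*$, the norms built with $\beta$ and with $\beta_*$ are equivalent, with constants depending only on $\theta$ and $\lambda$. So it suffices to take $\beta=\beta_*$, which is Case 3. Condition \eqref{par} then holds for small $\phi_b$, because $\beta+\phi_b/\beta=(\Gamma+\Gamma^{-1})\phi_b^{1/2}$.

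Fix $\delta$ so small that Proposition \ref{apriori} and Lemma \ref{local} apply and $\delta\le\rho_1$, with $\rho_1$ as in that lemma. Let $C_1\ge1$ be the constant in the first bound of \eqref{ap}. If the constant in the theorems is chosen small enough, their hypotheses give \eqref{par} and
\[
\|U(0)\|_{\lambda,2}\le\delta\kappa/(2C_1).
\]
Lemma \ref{local} provides a local solution. As long as it is small, \eqref{ap} yields $\|U(t)\|_{\lambda,2}\le\delta\kappa/2$. By continuity the norm never reaches $\delta\kappa$, so Lemma \ref{local} can be reapplied with a fixed time step. The solution is thus global, and \eqref{ap} gives the asserted rates.

For uniqueness, let $(\hat Z,\hat\phi)$ be any solution on $[0,t_*]$ with weight $1$ and the same data. Then $\hat Z$ is bounded in $W^{1,\infty}$. Using the notation of the proof of Lemma \ref{main}, we have $\sigma_{xx}=a_1\varphi+a_2\sigma$ with $a_1$ bounded and $\inf a_2>0$. Testing with $\sigma$ bounds $\|\sigma_x\|_{L^2}$ by a multiple of $\|\varphi\|_{L^2}$. Now test \eqref{diff} with $S(Z)V$. The boundary term is nonnegative by \eqref{Q}, because $Z$ is close to $Z_\infty$. So the time derivative of $\int S(Z)V\cdot V$ is at most a multiple of this integral, and Gronwall's inequality gives $V=0$. Then $\sigma=0$ as well.
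\end{proof}

\section{Appendix}

We collect here the standard facts used above, keeping the normalization $u_\infty=-1$.

\begin{proof}[Proof of Proposition \ref{sheath}]
The stationary form of the first three equations in \eqref{EP} integrates to $\tilde u=-1/\tilde n$, $\tilde T=T_\infty\tilde n^{\gamma-1}$ and $f(\tilde n)=\tilde\phi$, where
\[
f(n)=\frac{K}{\gamma-1}(n^{\gamma-1}-1)+\frac m2(n^{-2}-1).
\]
Since $f'(1)=K-m<0$, $f$ has a smooth local inverse $N$ with $N(0)=1$. A monotone solution has $|\tilde\phi|\le|\phi_b|$, so $\tilde n=N(\tilde\phi)$ by continuity. Hence $\mu=M(\tilde\phi)$ and $\tilde\phi''=\CV'(\tilde\phi)$, where
\[
M=mN^{-2}-KN^{\gamma-1}-1,\qquad \CV(s)=\int_0^s\big(N(\eta)-e^{-\eta}\big)\,d\eta.
\]
From $N'=-N/(1+M)$ we find $\CV''(s)=e^{-s}-N/(1+M)$.

Under \eqref{ND}, $M(0)>0$ and therefore $\CV''(0)>0$. Under \eqref{DG}, $M(0)=\CV''(0)=0$, $N'(0)=-1$, and
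\[
\CV'''(0)=M'(0)=2m+(\gamma-1)K=12\Gamma^2.
\]
In both cases the monotone solutions tending to $0$ are exactly the solutions of
\[
\tilde\phi'=-\operatorname{sgn}(\phi_b)\sqrt{2\CV(\tilde\phi)},\qquad \tilde\phi(0)=\phi_b.
\]
The right side is Lipschitz between $0$ and $\phi_b$ and vanishes there only at $0$. This gives existence and uniqueness.

Under \eqref{ND} the right side is $-\sqrt{\CV''(0)}\,\tilde\phi\,(1+O(\phi_b))$, so $\tilde\phi$ and $\tilde\phi'$ decay exponentially. Under \eqref{DG} it is $-2\Gamma\tilde\phi^{3/2}(1+O(\phi_b))$. Then $(\tilde\phi^{-1/2})'=\Gamma(1+O(\phi_b))$, and so
\[
\tilde\phi=\Gamma^{-2}X^{-2}(1+O(\phi_b)),\qquad \tilde\phi'=-2\Gamma^{-2}X^{-3}(1+O(\phi_b)).
\]
With $\mu=M(\tilde\phi)$ this proves \eqref{mu}. The bounds on $\tilde\phi''$ and $\tilde\phi'''$ follow from $\tilde\phi''=\CV'(\tilde\phi)$.
\end{proof}

\begin{lemma}\label{ell}
There is $\rho>0$ such that the following holds under \eqref{par} with $\delta$ small. If $\|\varphi\|_{\lambda,2}\le\rho$, the problem
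\begin{equation}\label{Poisson}
\sigma_{xx}=\tilde n(e^\varphi-1)+e^{-\tilde\phi}(1-e^{-\sigma}),\qquad \sigma(0)=\sigma(\infty)=0
\end{equation}
has a unique solution $\sigma=\Sigma(\varphi)$. One has $\Sigma(0)=0$ and
\begin{equation}\label{lip}
\|\Sigma(\varphi)-\Sigma(\hat\varphi)\|_{\alpha,j+2}\le C\|\varphi-\hat\varphi\|_{\alpha,j},\qquad 0\le\alpha\le\lambda,\quad j=0,1,2.
\end{equation}
If in addition $w_\lambda^{1/2}\varphi\in\SX_2$, then $w_\lambda^{1/2}\sigma\in\SX_2^2$.
\end{lemma}

\begin{proof}
The operator $\partial_x^2-1$ is an isomorphism from $H^{j+2}\cap H_0^1$ onto $H^j$. Conjugation by $w_\alpha^{1/2}$ changes it by an operator of norm $O(\beta)$, so it is also an isomorphism in the weighted norms, with uniform bounds. Write \eqref{Poisson} as
\[
(\partial_x^2-1)\sigma=\tilde n(e^\varphi-1)+\big[e^{-\tilde\phi}(1-e^{-\sigma})-\sigma\big].
\]
Functions in $H^2+W^{2,\infty}$ are multipliers on $H^j$ for $j\le2$. Hence, on a ball $\|\sigma\|_{\lambda,2}\le C\rho$, the bracket has Lipschitz constant $O(|\phi_b|+\rho)$ for each norm $\|\cdot\|_{\alpha,j}$. The first term is likewise Lipschitz in $\varphi$. The contraction principle gives a solution and \eqref{lip}. Uniqueness follows from the maximum principle, since the right side of \eqref{Poisson} increases with $\sigma$.

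Finally, difference quotients in $t$ give
\[
(\partial_x^2-e^{-\phi})\sigma_t=n\varphi_t,\qquad (\partial_x^2-e^{-\phi})\sigma_{tt}=n(\varphi_{tt}+\varphi_t^2)-e^{-\phi}\sigma_t^2.
\]
The operator on the left is a small perturbation of $\partial_x^2-1$, which yields the last assertion.
\end{proof}

For local existence we use the following special case of \cite[Theorem II]{Kato}. Consider, on the whole line,
\[
A_0(x,Y)Y_t+A_1(x,Y)Y_x=G(Y),
\]
for $Y$ in an open ball $\mathcal B\subset H^2(\R)$ centred at $0$. Suppose that $A_0$ and $A_1$ are symmetric and bounded with their derivatives up to order three, and that $A_0$ is uniformly positive. Suppose also that the possibly nonlocal map $G:\mathcal B\to H^2$ is bounded, and Lipschitz for the $L^2$ norm. Then there are a time $t_0>0$ and a smaller ball about $0$, depending only on these bounds and on $\mathcal B$, such that each datum in the smaller ball yields a solution in $C([0,t_0];\mathcal B)\cap C^1([0,t_0];H^1)$.

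\begin{lemma}\label{local}
There are $\rho_1,t_0>0$ such that the following holds under \eqref{par} with $\delta$ small. If $\|U(0)\|_{\lambda,2}\le\rho_1$, then \eqref{Z} has a solution on $[0,t_0]$ with this initial value, with $\phi(t,0)=\phi_b$, and with $w_\lambda^{1/2}(U,\sigma)\in(\SX_2)^3\times\SX_2^2$.
\end{lemma}

\begin{proof}
For $Y=w_\lambda^{1/2}U$ and $Z=\tilde Z+w_\lambda^{-1/2}Y$, equation \eqref{Ueq} reads
\[
Y_t+A(Z)Y_x=\frac{\lambda b}{2}A(Z)Y+w_\lambda^{1/2}\Big\{\frac{\Sigma(\varphi)_x}{m}\be_3-\big(A(Z)-A(\tilde Z)\big)\tilde Z'\Big\}=:G_+(Y).
\]
By Lemma \ref{ell}, $G_+$ maps a small ball of $H^2(\R_+)$ boundedly into $H^2(\R_+)$, and is Lipschitz for the $L^2$ norm. Let $\mathsf E$ be a linear extension operator from $\R_+$ to $\R$ that is bounded on $L^2$, $H^2$ and $C_b^3$. Use it to extend $Y(0)$, $\tilde Z-Z_\infty$ and $w_\lambda^{-1/2}$. After multiplication by $S(Z)$, the system
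\[
Y_t+A(Z)Y_x=\mathsf EG_+(Y|_{\R_+}),\qquad x\in\R,
\]
satisfies the hypotheses of Kato's theorem, with bounds independent of $\beta$ and $\phi_b$. The restriction of its solution to $\R_+$, together with $\sigma=\Sigma(\varphi)$, solves our problem. The equation and Lemma \ref{ell} then give $Y_t\in C^1([0,t_0];L^2)$ and the stated regularity of $\sigma$.
\end{proof}

\end{document}
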